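# Sharp Sobolev bounds for quasi-reversibility solutions of the Cauchy problem for the Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgeois and Chesnel proved $H^s$ bounds for mixed quasi-reversibility solutions that lose a factor $\varepsilon^{-1/2}$ relative to the energy estimates. We determine the exact order in $\varepsilon$ of all four of their bounds, in every polygon and for their whole range of $s$. For general data the loss is at most $\sqrt{\log(1/\varepsilon)}$, and we characterize when there is none. For compatible data it is an explicit power of $\log(1/\varepsilon)$ if the accessible and inaccessible boundaries do not touch, and exactly $\varepsilon^{-(s-1)/2}$ if they do. We also prove optimal logarithmic bounds in $C^{1,1}$ domains of any dimension.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain whose boundary is divided into nonempty open parts $\Gamma_0,\Gamma_1$. Put
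$$V_i=\{v\in H^1(\Omega):v|_{\Gamma_i}=0\},\qquad (u,v)=\int_\Omega\nabla u\cdot\nabla v,\qquad \|u\|^2=(u,u).$$
Given $f\in L^2(\Omega)$, the Cauchy problem is $-\Delta u=f$ with $u=\partial_\nu u=0$ on $\Gamma_0$. In weak form, $u\in V_0$ and $(u,\mu)=\int f\mu$ for all $\mu\in V_1$. If a solution exists, we call $f$ *compatible* and put $\|u\|_\Delta=\|u\|_{H^1}+\|f\|_{L^2}$.

For $0<\varepsilon\le1$, the mixed quasi-reversibility solution [4, 6] is the pair $(u_\varepsilon,\lambda_\varepsilon)\in V_0\times V_1$ with
$$\varepsilon(u_\varepsilon,v)+(\lambda_\varepsilon,v)=0,\qquad (u_\varepsilon-\lambda_\varepsilon,\mu)=\int_\Omega f\mu\qquad(v\in V_0,\ \mu\in V_1).\tag{1}$$

Write $s=1+\sigma\in[1,2]$. We consider the two geometries of [6].

* **(P)** $\Omega\subset\mathbb R^2$ is a polygon, possibly with holes, and each $\Gamma_i$ is a union of edges. A vertex has *type $i$* if both its edges lie in $\Gamma_i$; its angle $\omega$ is then different from $\pi$. Other vertices are *mixed*. We assume $\sigma\omega<\pi$ at vertices of type 0 or 1, and $\sigma\omega<\pi/2$ at mixed vertices.
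* **(S)** $\Omega$ is $C^{1,1}$, $n\ge2$, and $\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset$.

Define
$$\mathcal U=\sup\frac{\|u_\varepsilon\|_{H^s}}{\|f\|_{L^2}},\quad \Lambda=\sup\frac{\|\lambda_\varepsilon\|_{H^s}}{\|f\|_{L^2}},\quad \mathcal U^c=\sup\frac{\|u_\varepsilon\|_{H^s}}{\|u\|_\Delta},\quad \Lambda^c=\sup\frac{\|\lambda_\varepsilon\|_{H^s}}{\|u\|_\Delta}.$$
The first two suprema are over all $f\neq0$, and the last two over compatible $f\ne0$. Implicit constants depend only on the geometry and on $s$.

### Previous results

Bourgeois and Chesnel [6, Theorems 2.1 and 3.1] proved in both geometries that
$$\mathcal U\lesssim\varepsilon^{-1},\qquad\Lambda\lesssim\varepsilon^{-1/2},\qquad\mathcal U^c\lesssim\varepsilon^{-1/2},\qquad\Lambda^c\lesssim1.\tag{2}$$
Each bound is worse by $\varepsilon^{-1/2}$ than the energy estimate for $s=1$. Interpolating with the energy estimate still leaves a loss of at least $\varepsilon^{-\sigma/2}$. To my knowledge these are the best known bounds. Later work such as [2, 9] concerns the discretization of related formulations.

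For convergence, [6] obtains a logarithmic $L^2$ rate with an unspecified exponent from [1], and gives no global $H^1$ rate. Nearly optimal logarithmic rates for the fourth-order quasi-reversibility method are in [5, 7].

### New results

Put $\delta=\sqrt\varepsilon$ and define $L$ by $\delta\sinh L=1$. Thus $e^{-L}\asymp\delta$ and $L\asymp\log(2/\varepsilon)$. For $q>0$ let
$$\Theta_q(L)=\Big(\int_0^1(t+L^{-1})^{2q-2}dt\Big)^{1/2}\asymp\begin{cases}1,&q>1/2,\\ \sqrt{\log(2+L)},&q=1/2,\\ L^{1/2-q},&q<1/2,\end{cases}$$
$$B_q=\begin{cases}L^{(\sigma-1)\min(q,1)},&\sigma(1-q)<1/2,\\ L^{\sigma-1}\,\Theta_q(L)\,\Theta_{\sigma(1-q)}(L),&\sigma(1-q)\ge1/2.\end{cases}$$
Let $\alpha$ be the minimum of $1$ and the numbers $\omega/\pi$ at vertices of type 0. Let $\kappa$ be the maximum of $1$ and the numbers $\omega/\pi$ at vertices of type 1. Directly from the definitions,
$$L^{\sigma-1}\Theta_\alpha(L)\lesssim B_\alpha,\qquad B_q\lesssim B_\alpha\quad(q\ge\alpha).\tag{3}$$

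**Theorem 1.** *In case (P),*
$$\mathcal U\asymp\varepsilon^{-1/2}L^{\sigma-1}\Theta_\alpha(L),\qquad \Lambda\asymp B_\alpha .$$
*If there is no mixed vertex, then*
$$\mathcal U^c\asymp L^{\sigma\kappa},\qquad\Lambda^c\asymp\varepsilon^{1/2}L^\sigma .$$
*If there is a mixed vertex, then*
$$\mathcal U^c\asymp\varepsilon^{-\sigma/2},\qquad\Lambda^c\asymp\varepsilon^{(1-\sigma)/2}.$$
*The upper bounds hold for $0<\varepsilon\le1$, and the lower bounds for all sufficiently small $\varepsilon$.*

In particular, the loss-free estimate
$$\sqrt\varepsilon\,\|u_\varepsilon\|_{H^s}+\|\lambda_\varepsilon\|_{H^s}\le C\|f\|_{L^2}$$
holds if and only if $s\le\frac32+\alpha$ and $(s,\alpha)\ne(2,\frac12)$. It always holds with $C\sqrt L$ in place of $C$.

In polygons that allow $s=2$, the last pair of upper bounds also follows from (2) by interpolation. Theorem 1 shows that this pair cannot be improved when there is a mixed vertex.

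**Theorem 2.** *In case (S),*
$$\mathcal U\lesssim\varepsilon^{-1/2}L^{\sigma-1},\qquad\Lambda\lesssim L^{\sigma-1},\qquad\mathcal U^c\lesssim L^\sigma,\qquad\Lambda^c\lesssim\varepsilon^{1/2}L^\sigma,$$
*and the reverse inequalities hold along a sequence $\varepsilon_k\to0$. If $f$ is compatible and $u\in H^s$, then $u_\varepsilon\to u$ in $H^s$ and*
$$\|u_\varepsilon\|_{H^s}+\varepsilon^{-1/2}\|\lambda_\varepsilon\|_{H^s}+L^\sigma\|u_\varepsilon-u\|_{H^1}\lesssim\|u\|_{H^s}.$$

Section 9 deduces the exact $L^2$ convergence rate in polygons and an improved finite element estimate. The main tool for Theorem 1 is Proposition 5, a pointwise bound for spectral clusters of the Cauchy operator in terms of harmonic measure.

## 2. Reduction to spectral multipliers

We use the interpretation of (1) as Tikhonov regularization [8]. Decompose $V_i=H_0^1\oplus\mathcal H_i$ orthogonally, where $\mathcal H_i$ consists of harmonic functions. Define $T:\mathcal H_0\to\mathcal H_1$ by $(Ta,b)=(a,b)$ for $b\in\mathcal H_1$. Then $\|T\|\le1$ and, weakly,
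$$\partial_\nu Ta=\partial_\nu a\ \text{ on }\Gamma_0,\qquad\partial_\nu T^*b=\partial_\nu b\ \text{ on }\Gamma_1.\tag{4}$$
By unique continuation, $T$ and $T^*$ are injective. Put
$$S=\delta T(\varepsilon+T^*T)^{-1},\qquad P=T^*T(\varepsilon+T^*T)^{-1},\qquad R=\varepsilon(\varepsilon+TT^*)^{-1}.$$

Let $F\in V_1$ satisfy $(F,\mu)=\int f\mu$ on $V_1$, and write $F=w+g$ with $w\in H_0^1$, $g\in\mathcal H_1$. Testing (1) on each summand gives
$$u_\varepsilon=\frac w{1+\varepsilon}+\delta^{-1}S^*g,\qquad\lambda_\varepsilon=-\frac{\varepsilon w}{1+\varepsilon}-Rg.\tag{5}$$
For compatible data, $u=w+p$ with $p\in\mathcal H_0$ and $g=Tp$. Hence
$$u_\varepsilon=\frac w{1+\varepsilon}+Pp,\qquad\lambda_\varepsilon=-\frac{\varepsilon w}{1+\varepsilon}-\delta Sp.\tag{6}$$
Dirichlet regularity [11] gives $\|w\|_{H^s}\lesssim\|f\|_{L^2}$, so the terms containing $w$ satisfy the bounds claimed for $\mathcal U,\Lambda,\mathcal U^c,\Lambda^c$.

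For $j\ge1$, let $E_j$ denote the spectral projection of $|T|$ on $\mathcal H_0$, or of $|T^*|$ on $\mathcal H_1$, for the interval $(e^{-j},e^{1-j}]$. Then $\sum E_j=I$ and $TE_j=E_jT$. On the range of $E_j$, the operators have the following sizes, up to constants:
$$S,S^*:\ e^{-|j-L|};\qquad R,\ I-P:\ \min(1,e^{2(j-L)});\qquad I-R,\ P:\ \min(1,e^{2(L-j)}).\tag{7}$$
Exchanging $\Gamma_0$ and $\Gamma_1$ exchanges $T$ with $T^*$, $S$ with $S^*$, and $R$ with $I-P$. We call this *symmetry*.

## 3. Coordinates and elementary tools

Sections 3–7 concern case (P). Let $d$ be the distance to $\partial\Omega$, and put $[v]_U=\|d^{1-\sigma}\nabla^2v\|_{L^2(U)}$. We use three standard facts on Lipschitz domains.

* For harmonic $v$, $\|v\|_{H^s}\asymp[v]_\Omega+\|v\|_{H^1}$ [13, Theorems 4.1, 4.2].
* For a fixed ball $\mathcal B\Subset\Omega$, $\|\psi\|_{L^2}\lesssim\|d\nabla\psi\|_{L^2}+\|\psi\|_{L^2(\mathcal B)}$ (Hardy–Poincaré inequality, [3]).
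* For $0\le\theta<1/2$, $\|d^{-\theta}\psi\|_{L^2}\lesssim\|\psi\|_{H^\theta}$ (Hardy inequality, [11, §1.4]).

The first two give
$$\|v\|_{H^s}\asymp[v]_\Omega+\|\nabla v\|_{L^2(\mathcal B)}\qquad(v\in\mathcal H_i).\tag{8}$$

### Charts

Let $\phi$ be the bounded harmonic function equal to $i$ on $\Gamma_i$, and let $\phi_*=\min(\phi,1-\phi)$. For vertices $z_k$ with angles $\omega_k$, put
$$m(z)=\prod_{\text{mixed}}|z-z_k|\prod_{\text{not mixed}}|z-z_k|^{1-\pi/\omega_k}.$$
Note that $\log m$ is harmonic. We use two kinds of conformal coordinates $\zeta=t+iy$.

*Half-disc charts.* Let $z_0$ be a boundary point other than a mixed vertex, with angle $q\pi$; thus $q=1$ on an edge. Straighten the angle by $(z-z_0)^{1/q}$, reflect $\phi$, and apply Hopf's lemma. This gives a coordinate on a half-disc $D_r^+=\{|\zeta|<r,\ y>0\}$, $r\le1/2$, with $y=\phi$ at $\Gamma_0$ and $y=1-\phi$ at $\Gamma_1$. Here $z-z_0$ is $\zeta^q$ times a nonvanishing holomorphic function, so
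$$|z'|\asymp m\asymp|\zeta|^{q-1},\qquad|z''/z'|\lesssim1+|q-1|\,|\zeta|^{-1}.$$

*Half-strip charts.* At a mixed vertex, after a rigid motion, $Z=-\omega^{-1}\log(z-z_0)$ maps the corner to a half-strip on whose sides $\phi-\operatorname{Im}Z$ vanishes. Expanding this difference in a sine series gives a coordinate $\zeta=Z+\text{const}+O(e^{-\pi \operatorname{Re}Z})$ on $\{t>0,\ 0<y<1\}$ with $y=\phi$. Here
$$|z'|\asymp m\asymp e^{-\omega t},\qquad|z''/z'|\lesssim1.$$

We will shrink charts a fixed number of times. We choose finitely many charts so that the shrunken ones, together with a compact subset of $\Omega$, cover $\Omega$. Throughout $\Omega$ we have $d\asymp m\phi_*$.

For real harmonic $v$, the function $G=G_v=v_t-iv_y$ is holomorphic, $|G|\asymp m|\nabla v|$, and
$$[v]_U^2\asymp\iint_U\phi_*^{2-2\sigma}m^{-2\sigma}\,\big|G'-Gz''/z'\big|^2\,dt\,dy.\tag{9}$$
We write $[G]^2$ for the right side, for any holomorphic $G$.

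In a half-disc chart put $\gamma=\sigma(1-q)$, so that $m^{-\sigma}\asymp|\zeta|^\gamma$. Our assumptions give $\sigma q<1$ when $q\ne1$, and hence $\gamma>-1/2$. Integrating (9) separately over $|\zeta|<1/N$ and $|\zeta|>1/N$ shows that, for $N\ge1/2$,
$$|G|+N^{-1}|G'|\le Me^{-Ny}\quad\Longrightarrow\quad[G]\lesssim N^{\sigma-1/2}M.\tag{10}$$
If $v$ vanishes on the diameter of the chart, odd reflection and (10) with $N=1$ give
$$[v]_U\lesssim\|\nabla v\|_{L^2(U')},\tag{11}$$
where $U'$ is a slightly larger chart. The same estimate holds on interior compact sets.

### Two lemmas on holomorphic functions

Here $r$ is fixed and $D_r=\{|\zeta|<r\}$.

**Lemma 3.** *If $\Phi$ is holomorphic in $D_{2r}$ and $|\Phi|\le M|y|^{-2}$, then $|\Phi|+|\Phi'|\lesssim M$ in $D_r$.*

*Proof.* Apply the mean value inequality to the subharmonic function $|\Phi|^{1/4}$, and then Cauchy's estimate. ∎

**Lemma 4.** *Let $G$ be holomorphic in $D_{8r}$, let $N\ge1/2$, and put $M=\|G\|_{L^2(D_{8r}^+)}+e^{-N}\|G\|_{L^2(D_{8r})}$. For each fixed $k$,*
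$$\|G^{(k)}\|_{L^2(D_r^+)}\lesssim N^kM,\qquad\sup_{D_r^+}|G^{(k)}|\lesssim N^{k+1}M,\qquad\int_{-r}^r|G|^2dt\lesssim NM^2.$$

*Proof.* The Taylor polynomial of degree $\lceil2N\rceil$ differs from $G$ by $O(M)$ on $D_{4r}$. Polynomials $Q$ of degree $l$ satisfy Bernstein's inequality
$$\|\sqrt{1-t^2}\,Q'\|_{L^2(-1,1)}\le\sqrt{l(l+1)}\,\|Q\|_{L^2(-1,1)}.$$
Apply it $k$ times on nested subsegments of $(-2r,2r)+iy$, for $0<y<r$, and use Cauchy's estimate for the remainder. This proves the first bound. The others follow from $\|\psi\|_\infty^2\lesssim\|\psi\|_{L^2}\|\psi\|_{H^2}$ and the trace inequality $\|\psi\|^2_{L^2(\partial D_r^+)}\lesssim\|\psi\|_{L^2}\|\psi\|_{H^1}$. ∎

## 4. Spectral clusters

**Proposition 5.** *If $b\in E_j\mathcal H_1$, then*
$$m|\nabla b|\lesssim j^{1/2}e^{-j\phi}\|b\|\quad\text{in }\Omega.$$
*In a half-disc chart at $\Gamma_0$, $G_b$ extends holomorphically to the full disc, with $|G_b|\lesssim j^{1/2}e^{-jy}\|b\|$ for both signs of $y$. The symmetric statements hold in $E_j\mathcal H_0$.*

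*Proof.* Let $b$ be real with $\|b\|=1$. Write $b=Ta$, where $a\in E_j\mathcal H_0$ and $\|a\|\le e^j$. Each step below also holds with $\Gamma_0$ and $\Gamma_1$ exchanged.

*Step 1: boundary integrals.* By (4), $a$ extends oddly across $\Gamma_0$ and $b-a$ extends evenly. Thus $G_b$ extends by
$$G_b(\bar\zeta)=\overline{G_b(\zeta)-2G_a(\zeta)}.\tag{12}$$
Cover $\Gamma_0$ by half-discs with bounded overlap, using congruent ones along the half-strips. Lemma 4 with $N=j$ gives, after summation,
$$\int_{\Gamma_0}|G_b|^2dt\lesssim j\,(\|b\|^2+e^{-2j}\|a\|^2)\lesssim j.$$
Across $\Gamma_1$, $b$ extends oddly. On $\Gamma_1$ we have $|G_b|\le|G_{T^*b}|$ by (4). Since $\|T^*b\|\le e^{1-j}$, symmetry gives $\int_{\Gamma_1}|G_b|^2dt\lesssim je^{-2j}$.

*Step 2: an interior bound.* The function $W=m^2|\nabla b|^2e^{2j\phi}$ is subharmonic, because its logarithm is. By the reflections it is bounded, and continuous up to the boundary away from the vertices. Since $dt=|\partial_\nu\phi|\,ds$ on the boundary, Step 1 gives $\int_{\partial\Omega}W|\partial_\nu\phi|\,ds\lesssim j$.

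The Green function $\mathcal G(x,\cdot)$ is $O(1)$ on $\partial B(x,d(x)/2)$. By Harnack's inequality and the maximum principle, outside that disc it is bounded both by $C\phi/\phi(x)$ and by $C(1-\phi)/(1-\phi(x))$. The Poisson kernel is therefore at most $C|\partial_\nu\phi|/\phi_*(x)$. Hence
$$W\lesssim j/\phi_*.\tag{13}$$

*Step 3: removing the denominator.* In a disc centred on $\Gamma_0$, consider $\Phi=e^{-ij\zeta}G_b$. For $y>0$, (13) gives $|\Phi|\lesssim j^{1/2}y^{-1/2}$. For $y<0$, use (12), (13) and the symmetric bound for $a$:
$$|\Phi|\lesssim j^{1/2}|y|^{-1/2}e^{-j|y|}\big(e^{-j|y|}+e^je^{-j(1-|y|)}\big)\lesssim j^{1/2}|y|^{-1/2}.$$
Lemma 3 gives $|\Phi|\lesssim j^{1/2}$ on a smaller disc. This is the second assertion, and it shows that $W\lesssim j$ on $\Gamma_0$. The symmetric assertion for $T^*b$ shows that $W\lesssim j$ on $\Gamma_1$. The maximum principle gives $W\lesssim j$ in $\Omega$. ∎

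Put $\vartheta(N)=\|e^{-N\phi}\|_{L^2(\Omega)}$. Integration in the charts gives, for $N\ge1/2$,
$$\vartheta(N)\asymp N^{-1/2}\Theta_\alpha(N),\qquad\text{and hence}\qquad\vartheta(j)\lesssim(1+|j-L|)\,\vartheta(L).$$

For $b\in E_j\mathcal H_1$, a half-disc chart $U$, and $0\le\theta<1/2$, we obtain
$$[b]_U\lesssim j^\sigma\|b\|,\qquad\|d^\theta\nabla b\|_{L^2}\lesssim j^{-\theta}\|b\|,\qquad\|b\|_{L^2}\lesssim j^{-1/2}\vartheta(j)\|b\|.\tag{14}$$
The first bound follows from (10) at $\Gamma_0$. At $\Gamma_1$, and on interior compact sets, (11) gives the stronger bound $[b]_U\lesssim e^{-cj}\|b\|$. The second is trivial for $\theta=0$; otherwise it follows by integrating $jm^{2\theta}\phi^{2\theta}e^{-2j\phi}\,dt\,dy$. For the third, note that
$$\|d\nabla b\|_{L^2}^2\lesssim j\|b\|^2\int_\Omega\phi^2e^{-2j\phi}\lesssim j^{-1}\vartheta(j/2)^2\|b\|^2.$$
Now apply the Hardy–Poincaré inequality with a ball near an edge of $\Gamma_1$, on which $|b|\lesssim e^{-cj}\|b\|$.

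Consider the following condition on $g\in\mathcal H_1$:
$$j^{1/2}\|E_jg\|\le M(1+|j-L|)\qquad(j\ge1).\tag{15}$$
It always holds with $M=CL^{1/2}\|g\|$. For the function $g$ in (5) we have $(g,b)=\int fb$, so by (14) it holds with $M=C\vartheta(L)\|f\|_{L^2}$.

Assume (15), and sum Proposition 5 using (7). In charts where $y=\phi$, this gives
$$|G_{Rg}|\lesssim My^{-2}e^{-Ly},\qquad|G_{S^*g}|\lesssim My^{-2}e^{-L(1-y)}\qquad(y>0).\tag{16}$$
In a half-disc chart at $\Gamma_0$, $G_{(I-R)g}$ extends to the full disc, and
$$|G_{(I-R)g}|\lesssim M|y|^{-2}e^{-Ly}\qquad(y<0).\tag{17}$$

## 5. Upper bounds away from mixed vertices

In this section $U$ is a half-disc chart or an interior compact set. By (7), (14), (15) and symmetry,
$$[S^*g]_U\lesssim L^{\sigma-1/2}\vartheta(L)\|f\|_{L^2},\qquad[Sp]_U\lesssim L^\sigma\|p\|.\tag{18}$$

### The term $Pp$

At $\Gamma_0$ and in the interior, (11) gives $[Pp]_U\lesssim\|p\|$. Consider a chart at $\Gamma_1$, and let $\|p\|=1$. Since $Pp=T^*(\delta^{-1}Sp)$, the symmetric form of (12) extends $G=G_{Pp}$ to the disc with $L^2$ norm $O(e^L)$. Lemma 4 gives
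$$|G|\lesssim L,\qquad|G'|\lesssim L^2,\qquad\|G'\|_{L^2}\lesssim L.$$
Also $\|G\|_{L^2}+\|yG'\|_{L^2}\lesssim1$ by interior estimates. Hölder's inequality then gives $\|y^{1-\sigma}G'\|_{L^2}\lesssim L^\sigma$.

In (9), the region $|\zeta|<1/L$ contributes $O(L^{2\sigma q})$, by the pointwise bounds. On the rest, $|\zeta|^\gamma\lesssim\max(1,L^{\sigma(q-1)})$ and $y^{1-\sigma}/|\zeta|\le L^\sigma$, and we use the $L^2$ bounds. Therefore
$$[Pp]_U\lesssim L^{\sigma\kappa}\|p\|.\tag{19}$$

### The term $Rg$

At $\Gamma_1$ and in the interior, summing the bounds $e^{-cj}$ gives $[Rg]_U\lesssim e^{-cL}\|f\|_{L^2}$. In a chart $D_r^+$ at $\Gamma_0$, put $\tilde f=f|z'|^2$ and
$$\Psi_N(\zeta)=-\frac1\pi\int_{D_r^+}\frac{e^{iN(\zeta-\bar\xi)}}{\zeta-\bar\xi}\,\tilde f(\xi)\,dA(\xi).$$

**Lemma 6.** *On a smaller half-disc, $G_{Rg}=\Psi_L+e^{iL\zeta}\Phi$, where $\Phi$ is holomorphic in the corresponding full disc and $|\Phi|+|\Phi'|\lesssim\vartheta(L)\|f\|_{L^2}$.*

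*Proof.* Let $\|f\|_{L^2}=1$. Then $\tilde f$ is bounded in $L^{1+c}$ for some $c>0$, so its logarithmic potentials are bounded in $H^1$. Both $F$ and $w$ solve $-\Delta_\zeta v=\tilde f$, with Neumann and Dirichlet conditions on the diameter respectively. Subtract their half-plane Green potentials and reflect. Since $g=F-w$, this gives $G_g=\Psi_0+\Phi_0$, with $\Phi_0$ holomorphic and bounded on a smaller full disc. Consequently
$$G_{Rg}-\Psi_L=(\Psi_0-\Psi_L)+\Phi_0-G_{(I-R)g}.\tag{20}$$
The right side is holomorphic in that disc.

For $y>0$ we have $|\Psi_L|\lesssim y^{-1}e^{-Ly}\vartheta(L)$. For $y<0$, split the integral according to whether $\operatorname{Im}\xi\le|y|/2$. This gives
$$|\Psi_0-\Psi_L|+|\Phi_0|\lesssim|y|^{-1}e^{L|y|}\vartheta(L)+Le^{L|y|/2}\lesssim|y|^{-2}e^{L|y|}\vartheta(L),$$
since $\vartheta(L)\gtrsim L^{-1/2}$. Together with (16) and (17), these estimates bound (20) by $C|y|^{-2}e^{-Ly}\vartheta(L)$ for both signs of $y$. Multiply by $e^{-iL\zeta}$ and apply Lemma 3. ∎

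**Lemma 7.** $[\Psi_L]\lesssim B_q\|f\|_{L^2}$.

*Proof.* We have $\||\xi|^{1-q}\tilde f\|_{L^2}\lesssim\|f\|_{L^2}$. Dilation by $L$ therefore gives $[\Psi_L]\lesssim L^{(\sigma-1)q}\mathcal N\|f\|_{L^2}$, where $\mathcal N$ is the best constant in
$$\Big\|y^{1-\sigma}|\zeta|^\gamma\Big(|\Psi'|+\big(1+\tfrac{|q-1|}{|\zeta|}\big)|\Psi|\Big)\Big\|_{L^2(D_L^+)}\le\mathcal N\,\big\||\xi|^{1-q}\psi\big\|_{L^2(D_L^+)},\qquad\Psi=\int_{D_L^+}\frac{e^{i(\zeta-\bar\xi)}}{\zeta-\bar\xi}\,\psi\,dA.$$
The kernel equals $-i\int_1^\infty e^{i\tau(\zeta-\bar\xi)}d\tau$. Plancherel in $t$ and Cauchy–Schwarz in $\operatorname{Im}\xi$ give, on the upper half-plane,
$$\|y^\theta\Psi\|_{L^2}+\|y^\theta\Psi'\|_{L^2}\lesssim\|\psi\|_{L^2}\qquad(0\le\theta\le1).\tag{21}$$

Decompose $D_L^+$ into $A_0=\{|\zeta|<1\}$ and $A_k=\{2^{k-1}\le|\zeta|<2^k\}$, where $2^k\lesssim L$. We claim that the block with source in $A_l$ and target in $A_k$ has norm at most a constant times
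$$M_{kl}=2^{k\gamma+l(q-1)-|k-l|/2}.$$

* If $|k-l|\ge2$, the kernel and its derivative are $O(2^{-\max(k,l)}e^{-y-\operatorname{Im}\xi})$. The weighted Hilbert–Schmidt norm is $O(2^{-\max(k,l)}2^{k(\gamma+1/2)}2^{l(q-1/2)})=O(M_{kl})$. Integrability at the origin follows from $q>0$ and from $\sigma q<1$ when $q\neq1$.
* If $|k-l|\le1$ and $k,l\ge1$, the radial weights are comparable to constants on each annulus, and (21) applies.
* If $k,l\le1$ and $q=1$, use (21) again. If $k,l\le1$ and $q\ne1$, choose $\beta\in[\sigma q,q]\cap(0,1)$. It suffices to bound $|\zeta|^{1-\beta}(|\Psi'|+|\Psi|/|\zeta|)$ by $|\xi|^{1-\beta}\psi$ in $L^2(D_2^+)$. Decompose dyadically towards $0$. Neighbouring annuli are handled by (21) for $\Psi'$ and by Young's inequality for $\Psi$. For annuli $i\ge2$ steps apart, the Hilbert–Schmidt norm is $O(2^{-i\min(\beta,1-\beta)})$. Schur's test concludes.

This proves the claim. Now
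$$M_{kl}=2^{l(1-\sigma)(q-1)}\,2^{(k-l)\gamma-|k-l|/2}.$$
If $\gamma<1/2$, Schur's test gives $\mathcal N\lesssim\max(1,L^{(1-\sigma)(q-1)})$. If $\gamma\ge1/2$, then $q\le1/2$. The part $k\le l$ has norm $O(1)$, and the part $k>l$ has Hilbert–Schmidt norm at most
$$\Big(\sum_k4^{k(\gamma-1/2)}\sum_l4^{l(q-1/2)}\Big)^{1/2}\asymp L^{\gamma+q-1}\Theta_\gamma(L)\Theta_q(L).$$
In both cases $L^{(\sigma-1)q}\mathcal N\lesssim B_q$. ∎

Lemmas 6 and 7, with (10) and (3), give
$$[Rg]_U\lesssim B_\alpha\|f\|_{L^2}.\tag{22}$$

## 6. Upper bounds at mixed vertices

Work in a half-strip chart, contained in $\Pi=\mathbb R\times(0,1)$, and let $U=\{t>5\}$. Fix a smooth $\chi(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. A hat denotes the Fourier transform in $t$, and $\langle\tau\rangle=1+|\tau|$. We compare with the model problem in $\Pi$, which was also used in [6].

For any $g\in\mathcal H_1$, put $a=S^*g$ and $b=-Rg$. Then $Ta=\delta(b+g)$ and $T^*b=-\delta a$. By (4),
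$$a=0,\ \ a_y=\delta(b+g)_y\quad(y=0);\qquad b=0,\ \ b_y=-\delta a_y\quad(y=1).\tag{23}$$
Let $A=\widehat{\chi g}(\cdot,0)$, and define harmonic functions in $\Pi$ by
$$\hat g^0=A\frac{\sinh\tau(1-y)}{\sinh\tau},\qquad\hat b^0=-\frac{\varepsilon\cosh^2\tau}{1+\varepsilon\cosh^2\tau}\,\hat g^0,\qquad\hat a^0=-\frac{\delta\cosh\tau}{1+\varepsilon\cosh^2\tau}\,A\frac{\sinh\tau y}{\sinh\tau}.$$
The triple $(a^0,b^0,g^0)$ also satisfies (23).

**Lemma 8.** *Suppose that (15) holds, that $\|g\|\le LM$, and that $j\|A\|_{L^2(j-1\le|\tau|\le j)}\le M(1+|j-L|)$ for all $j\ge1$. Then*
$$[a-a^0]_U+[b-b^0]_U\lesssim L^{\sigma-1/2}M,\qquad[g-g^0]_U\lesssim\|g\|.$$

*Proof.* The function $w^0=\chi g-g^0\in H_0^1(\Pi)$ is harmonic for $t>2$. Its derivatives are therefore $O(\|g\|e^{-\pi t})$ for $t\ge3$, which proves the second estimate. Set
$$\tilde a=a-a^0-\frac{\delta w^0}{1+\varepsilon},\qquad\tilde b=b-b^0+\frac{\varepsilon w^0}{1+\varepsilon}.$$
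For $t>2$ these are harmonic and satisfy (23) with $g=0$. By reflection they are smooth up to the sides.

Put $\eta=e^{-L}$, $X=\tilde a-\eta\tilde b$ and $Y=\tilde b+\eta\tilde a$. The definition of $L$ is equivalent to $\delta-\eta=\eta(1+\eta\delta)$. The boundary conditions thus become
$$G_X=-\eta\,\overline{G_Y}\quad(y=0),\qquad G_Y=\eta\,\overline{G_X}\quad(y=1).$$
It follows that
$$\Phi(\zeta)=\begin{cases}e^{-iL\zeta}G_Y(\zeta),&0\le y\le1,\\ -\eta^{-1}e^{-iL\zeta}\,\overline{G_X(\bar\zeta)},&-1\le y\le0,\end{cases}$$
extends holomorphically to the half-plane $t>2$, with $\Phi(\zeta+2i)=-\Phi(\zeta)$.

The functions $b$ and $a$ satisfy the bounds (16). So do $b^0$ and $a^0$, by the same summation over the intervals $j-1\le|\tau|\le j$. For $t\ge3$ so do $\varepsilon w^0$ and $\delta w^0$, because $\|g\|\le LM$ and $Le^{-Ly}\le1/y$. Hence
$$|G_Y|\lesssim My^{-2}e^{-Ly},\qquad|G_X|\lesssim My^{-2}e^{-L(1-y)}\qquad(t\ge3).$$
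Thus $|\Phi|\lesssim M|y|^{-2}$ for $|y|\le1$, and Lemma 3 gives $|\Phi|\lesssim M$ for $t\ge4$.

By antiperiodicity, $\Phi$ is a bounded odd holomorphic function of $e^{-\pi\zeta/2}$. The Schwarz lemma gives $|\Phi|+|\Phi'|\lesssim Me^{-\pi t/2}$ for $t\ge5$. Since $\sigma\omega<\pi/2$, (9) yields $[X]_U+[Y]_U\lesssim L^{\sigma-1/2}M$. The same bound follows for $\tilde a$ and $\tilde b$. Finally, $\delta[w^0]_U\lesssim\delta LM\lesssim L^{\sigma-1/2}M$. ∎

It remains to estimate the model solutions. For $0\le\operatorname{Im}\tau\le\sigma\omega$ we have $|\arg\cosh\tau|\le\sigma\omega<\pi/2$, and so
$$|\cosh\tau|\asymp e^{|\operatorname{Re}\tau|},\qquad|1+\varepsilon\cosh^2\tau|\asymp1+e^{2(|\operatorname{Re}\tau|-L)}.\tag{24}$$
Suppose $v$ is harmonic in $\Pi$, vanishes on one side, and has trace $\psi$ on the other, with $\hat\psi$ in the Hardy space of the strip $0<\operatorname{Im}\tau<\sigma\omega$ (in $L^2(\mathbb R)$ if $\sigma=0$). Plancherel's theorem and (9) give
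$$[v]_U\lesssim\|\langle\tau\rangle^{1/2+\sigma}\hat\psi\|_{L^2(\operatorname{Im}\tau=\sigma\omega)}.\tag{25}$$

**General data.** The function $f_1=-\Delta_\zeta(\chi F)$ is supported in $t\ge1$, and $\|e^{\omega t}f_1\|_{L^2(\Pi)}\lesssim\|f\|_{L^2}$. Solving the Neumann–Dirichlet problem for $\chi F$ gives
$$A(\tau)=\int_0^1\frac{\sinh\tau(1-y)}{\tau\cosh\tau}\,\hat f_1(\tau,y)\,dy.$$
Hence $\|\langle\tau\rangle^{3/2}A\|_{L^2(\operatorname{Im}\tau=\beta)}\lesssim\|f\|_{L^2}$ for $0\le\beta\le\sigma\omega$. In particular, Lemma 8 applies with $M=C\vartheta(L)\|f\|_{L^2}$. By (24) and (25),
$$[a^0]_U+[b^0]_U\lesssim\sup_{\tau\in\mathbb R}\big(\langle\tau\rangle^{\sigma-1}\min(1,e^{|\tau|-L})\big)\|f\|_{L^2}\lesssim L^{\sigma-1}\|f\|_{L^2}.$$
Therefore
$$[S^*g]_U+[Rg]_U\lesssim L^{\sigma-1}\Theta_\alpha(L)\|f\|_{L^2}.\tag{26}$$

**Compatible data.** Let $\|u\|_\Delta=1$. Apply the symmetric form of Lemma 8 to $p$, with $M=CL^{1/2}$. Up to errors $O(L^\sigma)$ in $[\cdot]_U$, the functions $Sp$ and $Pp$ equal harmonic functions in $\Pi$ whose nonzero traces have Fourier transforms
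$$-\frac{\delta\cosh\tau}{1+\varepsilon\cosh^2\tau}A_1,\qquad\frac{A_1}{1+\varepsilon\cosh^2\tau},\qquad\text{where }A_1=\widehat{\chi u}(\cdot,1).\tag{27}$$
The trace theorem gives $\|\langle\tau\rangle^{1/2}A_1\|_{L^2(\mathbb R)}\lesssim1$. Moreover, $\chi u$ has zero Cauchy data at $y=0$, and $f_2=\Delta_\zeta(\chi u)$ satisfies $\|e^{\omega t}f_2\|_{L^2}\lesssim1$. Thus
$$A_1(\tau)=\int_0^1\frac{\sinh\tau(1-y)}\tau\,\hat f_2\,dy,\qquad\|\langle\tau\rangle^{3/2}e^{-|\operatorname{Re}\tau|}A_1\|_{L^2(\operatorname{Im}\tau=\beta)}\lesssim1\quad(0\le\beta\le\omega).$$

The function $\mathcal Z(\tau)=(1+e^{-L/8}\cosh(\tau/8))^{-8}$ is holomorphic for $|\operatorname{Im}\tau|\le2\pi$, with $|\mathcal Z|\asymp\min(1,e^{L-|\operatorname{Re}\tau|})$. Define $\psi$ by $\hat\psi=\mathcal ZA_1$. The Paley–Wiener theorem gives $\|\psi\|_{H^{1/2}}\lesssim1$ and $\|e^{\omega t}\psi\|_{H^{3/2}}\lesssim e^L$. Interpolating on unit intervals and summing by Hölder's inequality, we obtain
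$$\|e^{\sigma\omega t}\psi\|_{H^{1/2+\sigma}}\lesssim e^{\sigma L}.$$
By (24), both multipliers in (27) are $O(|\mathcal Z|)$. Hence (25) gives
$$[Sp]_U+[Pp]_U\lesssim\varepsilon^{-\sigma/2}\|u\|_\Delta.\tag{28}$$

The interior term in (8) is $O(e^{-cL}\|f\|_{L^2})$ for $S^*g$ and $Rg$, and at most $\|p\|$ for $Sp$ and $Pp$. Inserting (18), (19), (22), (26) and (28) into (5) and (6) proves all the upper bounds of Theorem 1.

## 7. Lower bounds

Let $L$ be large. By linearity we may use complex data, with the Hermitian extension of $(\cdot,\cdot)$; the inequality $[v]\gtrsim[G_v]$ remains valid. The letter $K$ denotes a large constant, chosen separately in each argument.

Put $\theta=\sigma/4$. For $v\in V_i$ and $\ell>0$ we use the implication
$$\|v\|\lesssim1,\quad|(v,v')|\gtrsim1,\quad\|d^\theta\nabla v'\|_{L^2}\lesssim\ell^\theta\quad\Longrightarrow\quad\|v\|_{H^s}\gtrsim\ell^{-\sigma}.\tag{29}$$
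Indeed, Hardy's inequality and interpolation give $1\lesssim\ell^\theta\|v\|_{H^{1+\theta}}\lesssim\ell^\theta\|v\|_{H^s}^{1/4}$.

### 7.1. General data

Choose a half-disc chart at $\Gamma_0$ with $q=\alpha$. For small $\rho\ge1/L$, let $Q=\{|t|<\rho,\ 0<y<1/L\}$, and let $|Q|$ be its area as a subset of $\Omega$. Take $f=e^{iL\bar\zeta}1_Q$. Then
$$\|f\|_{L^2}^2\asymp|Q|\asymp L^{-1}\int_0^\rho(t+L^{-1})^{2\alpha-2}dt\lesssim\vartheta(L)^2,$$
$$\Psi_L=e^{iL\zeta}k(\zeta),\qquad k(\zeta)=-\frac1\pi\int_Q\frac{|z'(\xi)|^2}{\zeta-\bar\xi}\,dA(\xi).$$
The terms containing $w$ in (5) are negligible in what follows.

*The bound for $\Lambda$.* Consider the region $0<y<1/L$, $K\rho\le t\le t_1$, where $t_1=c|Q|^{1/2}/\vartheta(L)$ and $c$ is small. There $|k|\asymp|Q|/t$, $|k'|\lesssim|k|/t$, and $|z''/z'|\lesssim1/t\le L/K$. The remainder in Lemma 6 satisfies $|\Phi|+|\Phi'|\lesssim c|k|$. So for $G=G_{Rg}$, the term $iLe^{iL\zeta}k$ dominates $G'-Gz''/z'$, and (9) gives
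$$\frac{[Rg]^2}{\|f\|_{L^2}^2}\gtrsim L^{2\sigma-1}|Q|\int_{K\rho}^{t_1}t^{2\gamma-2}dt.$$
If $\gamma<1/2$, take $\rho=1/L$. Then $|Q|\asymp L^{-2\alpha}$ and $Lt_1\to\infty$, so the right side is $\gtrsim L^{2(\sigma-1)\alpha}$. If $\gamma\ge1/2$, then $\alpha\le1/2$, and we take $\rho=L^{-1/2}$. Now $|Q|\asymp\vartheta(L)^2$ and the integral is comparable to $\Theta_\gamma(L)^2$. In both cases $\Lambda\gtrsim B_\alpha$.

*The bound for $\mathcal U$.* Take $\rho=1/(4K)$ and $L\ge4K$, so that $|Q|\gtrsim\vartheta(L)^2/K$. Let $R'$ be the operator $R$ with $L+K$ in place of $L$. For $\xi\in Q$ we have $K|\xi|\le1/2$, so $(1-e^{-iK\bar\xi})/(iK\bar\xi)$ is within $1/3$ of $1$. Hence
$$|(\Psi_L-\Psi_{L+K})(0)|\gtrsim K|Q|\gtrsim K^{1/2}\vartheta(L)\|f\|_{L^2}.$$
The two remainders in Lemma 6 are $O(\vartheta(L)\|f\|_{L^2})$, uniformly in $K$. Fix $K$ so that the main term dominates them. On the range of $E_j$, the operator $R-R'$ is $O(e^{-2|j-L|})$. Proposition 5 therefore gives
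$$\vartheta(L)\|f\|_{L^2}\lesssim|G_{(R-R')g}(0)|\lesssim\sum_je^{-2|j-L|}j^{1/2}\|E_jg\|.$$
By (15), the terms with $|j-L|$ larger than a suitable constant can be absorbed. Consequently
$$\|E_jg\|\gtrsim L^{-1/2}\vartheta(L)\|f\|_{L^2}\quad\text{for some }j=L+O(1).\tag{30}$$
Thus $\|E_jS^*g\|\asymp\|S^*g\|\asymp L^{-1/2}\vartheta(L)\|f\|_{L^2}$. Apply (29) to the normalizations of $S^*g$ and $E_jS^*g$, using (14) and $\ell=1/L$. This gives $\mathcal U\gtrsim\delta^{-1}L^{\sigma-1}\Theta_\alpha(L)$.

### 7.2. Compatible data without mixed vertices

Here every $p\in\mathcal H_0$ is the harmonic part of a solution $u$ with $\|u\|_\Delta\lesssim\|p\|$: multiply $p$ by a smooth function equal to $1$ near $\Gamma_1$ and $0$ near $\Gamma_0$.

By (30), there is a unit vector $p\in E_j\mathcal H_0$ with $j=L+O(1)$. Apply (29) with $\ell=1/L$ to the pairs $(v,v')=(u_\varepsilon,p)$ and $(\lambda_\varepsilon/\delta,Sp)$. This gives $\mathcal U^c\gtrsim L^\sigma$ and $\Lambda^c\gtrsim\delta L^\sigma$.

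Now suppose $\kappa>1$ and $\sigma>0$; then $\sigma<1$. Use the chart at a vertex of type 1 with $q=\kappa$, and put $y_0=K/L$. Let $p$ be the harmonic function with the boundary values of $\chi_1\operatorname{Re}\frac{y_0}{\zeta+iy_0}$, where $\chi_1$ is a fixed cutoff equal to $1$ near $0$. The difference of these two functions lies in $H^1_0$, has norm $O(y_0)$, and is harmonic near $0$. Hence $\|p\|\lesssim1$ and $|G_p(iy_0)|=L/(4K)+O(y_0)$.

On the other hand, Proposition 5 and Cauchy–Schwarz give, uniformly for $1\le K\le L$,
$$|G_{(I-P)p}(iy_0)|\lesssim\Big(\sum_j\min(1,e^{4(j-L)})\,je^{-2jy_0}\Big)^{1/2}\lesssim Le^{-K}.$$
Fix $K$ large. At the point $x$ with coordinate $iy_0$, we obtain $d(x)|\nabla Pp(x)|\gtrsim1$ and $d(x)\asymp L^{-\kappa}$. The mean value property and the embedding $H^\sigma\subset L^{2/(1-\sigma)}$ give $|\nabla Pp(x)|\lesssim d(x)^{\sigma-1}\|Pp\|_{H^s}$. Hence $\mathcal U^c\gtrsim L^{\sigma\kappa}$.

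### 7.3. Compatible data with a mixed vertex

Use a half-strip chart. Put $N=L+K$, define $t_*$ by $e^{-\omega t_*}=Ne^{-N}$, and set
$$p^0(t,y)=N^{-1/2}e^{-N}\int_{\mathbb R}e^{-(\tau-N)^2}\sinh(\tau y)\,e^{i\tau(t-t_*)}d\tau,\qquad b^0(t,y)=p^0(t,1-y).$$
These functions are harmonic, and $t_*\asymp N$. Evaluating the Gaussian integral gives
$$N|p^0|+|\nabla p^0|\lesssim N^{1/2}e^{-N(1-y)}e^{-(t-t_*)^2/5}.\tag{31}$$

The function $u=\chi(t)\chi(Ny)p^0$, extended by zero, has zero Cauchy data on $\Gamma_0$. Derivatives of $\chi(Ny)$ contribute $O(N^{3/2}e^{-N}e^{-(t-t_*)^2/5})$ to $\Delta_\zeta u$, on the set $y\le2/N$. Derivatives of $\chi(t)$ contribute $O(e^{-cN^2})$. By the choice of $t_*$,
$$\|\Delta u\|_{L^2(\Omega)}\asymp\|e^{\omega t}\Delta_\zeta u\|_{L^2(\Pi)}\lesssim1,\qquad\text{so}\qquad\|u\|_\Delta\lesssim1.$$

The harmonic part $p\in\mathcal H_0$ of $u$ has the boundary values of $\chi(t)p^0$, and so differs from it by $O(e^{-cN^2})$ in energy. Likewise, let $b\in\mathcal H_1$ be the harmonic part of $\chi(t)b^0$. By Plancherel's theorem,
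$$\|\partial_yp^0(\cdot,0)\|_{H^{-1/2}(\mathbb R)}\asymp e^{-N},\qquad\Big|\int_\Pi\nabla p^0\cdot\overline{\nabla b^0}\Big|=\frac{2\pi e^{-2N}}N\int e^{-2(\tau-N)^2}\tau\sinh\tau\,d\tau\asymp e^{-N}.$$
With Green's formula, these give
$$\|Tp\|+\|T^*b\|\lesssim e^{-N},\qquad|(Tp,b)|\asymp e^{-N},$$
with constants independent of $K$. The identity $S=\delta^{-1}T-\delta^{-2}TS^*T$ and the bound $\|S\|\le1$ now yield
$$|(Sp,b)|\ge ce^{-K}-Ce^{-2K}.$$
Fix $K$ large. Then $|(Sp,b)|\gtrsim1$. Since $S^*S=P(I-P)\le P$, also $(Pp,p)\gtrsim1$.

Finally, (31) gives
$$\|d^\theta\nabla p\|_{L^2}+\|d^\theta\nabla b\|_{L^2}\lesssim(e^{-\omega t_*}/N)^\theta\lesssim\delta^\theta.$$
Apply (29) with $\ell=\delta$ to $(u_\varepsilon,p)$ and $(\lambda_\varepsilon/\delta,b)$. We obtain $\mathcal U^c\gtrsim\delta^{-\sigma}$ and $\Lambda^c\gtrsim\delta^{1-\sigma}$. Theorem 1 is proved. ∎

## 8. Smooth domains

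Assume (S). Put $\mathcal L=1-\log|T|$ on $\mathcal H_0$ and $\mathcal L=1-\log|T^*|$ on $\mathcal H_1$.

**Proposition 9.** *For $0\le\sigma\le1$, the domain of $\mathcal L^\sigma$ is $\mathcal H_i\cap H^{1+\sigma}$, and $\|\mathcal L^\sigma v\|\asymp\|v\|_{H^{1+\sigma}}$.*

Thus logarithmic source conditions are equivalent to Sobolev regularity, as is familiar for separable model problems [12]. The proof uses Almgren's frequency function on parallel surfaces. Related interior decay estimates are in [10].

*Proof.* By symmetry we treat $\mathcal H_1$. Choose $r_0$ so that the distance function $d$ is $C^{1,1}$ on $\{d\le2r_0\}$.

*Step 1: frequency.* For $0<r<r_0$ and harmonic $v\in H^1$, consider either of two families:

1. $U_r=\{d>r_0-r\}$ and $\Sigma_r=\partial U_r$.
2. $U_r=\{\operatorname{dist}(\cdot,\Gamma_0)<r\}$ and $\Sigma_r=\partial U_r\setminus\Gamma_0$. In this case assume $\partial_\nu v=0$ on $\Gamma_0$, so that $v$ is $H^2$ near $\Gamma_0$.

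Put $\mathcal I(r)=\int_{\Sigma_r}v^2$ and $\mathcal D(r)=\int_{U_r}|\nabla v|^2=\int_{\Sigma_r}v\,\partial_\nu v$. The divergence theorem and Rellich's identity, with a Lipschitz field equal to $\pm\nabla d$ in the collar, give almost everywhere
$$\mathcal I'=2\mathcal D+O(\mathcal I),\qquad\mathcal D'\ge2\int_{\Sigma_r}(\partial_\nu v)^2-C\mathcal D.$$
In family 2 we have discarded the nonnegative term $\int_{\Gamma_0}|\nabla v|^2$. By Cauchy–Schwarz,
$$e^{Cr}\mathcal D/\mathcal I\ \text{ is nondecreasing},\qquad(\log\mathcal I)'=2\mathcal D/\mathcal I+O(1).\tag{32}$$

*Step 2: an $L^2$ bound.* Let $N\in\{1,2,4,\dots\}$, and let $b$ be a unit vector in the spectral subspace $N\le\mathcal L<2N$. By (4), $b=0$ on $\Gamma_1$ and $\|\partial_\nu b\|_{H^{-1/2}(\Gamma_1)}\lesssim e^{-N}$. Interior Hölder stability [1, Theorem 1.7] states that a harmonic function with bounded energy and Cauchy data of size $\epsilon$ is $O(\epsilon^c)$ on each compact subset of $\Omega$. Thus $|b|\lesssim e^{-cN}$ on $\{d\ge r_0\}$. We claim that
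$$\int_{d=\rho}b^2\lesssim N^{-1}e^{-c'N\rho}\qquad(0\le\rho\le r_0).\tag{33}$$

For bounded $N$ this is the trace theorem. For large $N$, use family 1 with $r=r_0-\rho$. If $\mathcal I(r)\le e^{-cN}$, we are done. Otherwise $\log(\mathcal I(r)/\mathcal I(0))\ge cN-C$, and (32) gives $\mathcal D/\mathcal I\gtrsim N$ on $[r,r_0)$. Since $\mathcal D\le1$, it follows that $\mathcal I(r_0)\lesssim1/N$. Integrating $(\log\mathcal I)'\gtrsim N$ proves (33).

Write a general $b\in\mathcal H_1$ as the sum of its dyadic spectral components $b_N$. By (33),
$$\Big|\int_\Omega b_Nb_{N'}\Big|\lesssim\frac{\|b_N\|\,\|b_{N'}\|}{\sqrt{NN'}\,(N+N')}.$$
Schur's test gives
$$\|b\|_{L^2}\lesssim\|\mathcal L^{-1}b\|.\tag{34}$$

*Step 3: an $H^2$ bound.* For the unit vector $b$ of Step 2, write $b=Ta$ with $\|a\|\le e^{2N}$. The function $v=b-a$ satisfies $v=b$ and $\partial_\nu v=0$ on $\Gamma_0$. In family 2 we therefore have $\mathcal I(0)\lesssim1/N$ and $\mathcal I(r_0)\lesssim e^{4N}$.

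Let $r\le r_0/(2N)$, and suppose $\mathcal I(r)\ge1/N$. Then $\log(\mathcal I(r_0)/\mathcal I(r))\lesssim N$, so (32) gives $\mathcal D/\mathcal I\lesssim N$ on $(0,r]$. Hence $\mathcal I(r)\lesssim\mathcal I(0)$. In all cases $\mathcal I(r)\lesssim1/N$, and so
$$\|v\|_{L^2(U_{r_0/(2N)})}\lesssim1/N.$$

Put $v_N=\chi_2(N\operatorname{dist}(\cdot,\Gamma_0))\,v$, where $\chi_2=1$ near $0$ and $\chi_2=0$ beyond $r_0/8$. Use the local $W^{2,4}$ estimate for the Neumann problem in $C^{1,1}$ domains [11, Chapter 2], rescaled to boundary balls of radius $r_0/(4N)$. Apply Hölder's inequality in each ball and sum. This gives
$$\|v_N\|_{H^2(U_{r_0/N'})}\lesssim N\,(N/N')^{1/4}\qquad(N'\ge N).$$

Apply this construction to each component $b_N$ of a general $b$. For $N'\ge N$,
$$|\langle v_N,v_{N'}\rangle_{H^2}|\lesssim(N/N')^{1/4}NN'\|b_N\|\,\|b_{N'}\|.$$
Schur's test gives $\|\sum v_N\|_{H^2}\lesssim\|\mathcal Lb\|$. The sum has the same boundary values as $b$, so Dirichlet regularity yields $\|b\|_{H^2}\lesssim\|\mathcal Lb\|$.

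*Step 4: the converse.* By (34) and duality, the function $g$ of Section 2 satisfies $\|\mathcal Lg\|\lesssim\|f\|_{L^2}$. Given $b\in\mathcal H_1\cap H^2$, choose $F\in H^2$ with $F=b$ and $\partial_\nu F=0$ on $\partial\Omega$, and with $\|F\|_{H^2}\lesssim\|b\|_{H^2}$. For $f=-\Delta F$ we have $g=b$. Hence $\|\mathcal Lb\|\lesssim\|b\|_{H^2}$.

This proves the case $\sigma=1$. The trace identifies $\mathcal H_1\cap H^{1+\sigma}$ with $H^{1/2+\sigma}(\Gamma_0)$, so interpolation gives the remaining cases. ∎

**Proof of Theorem 2.** By (7) and $\|\mathcal Lg\|\lesssim\|f\|_{L^2}$,
$$\|\mathcal L^\sigma S^*g\|+\|\mathcal L^\sigma Rg\|\lesssim L^{\sigma-1}\|f\|_{L^2},\qquad\|\mathcal L^\sigma Pp\|+\|\mathcal L^\sigma Sp\|\lesssim L^\sigma\|p\|.$$
Proposition 9, (5) and (6) give the four upper bounds.

The domain of $\mathcal L$ embeds compactly in $\mathcal H_i$, so $T$ has singular values $\delta_k\to0$. For $\delta=\delta_k$, each of $S,S^*,P,R$ has size $1/2$ on the corresponding singular vectors, and $\mathcal L\asymp L$ on them. Step 4 realizes a unit singular vector as $g$ with $\|f\|_{L^2}\lesssim L$. The cutoff of Section 7.2 realizes a unit singular vector as $p$ with $\|u\|_\Delta\lesssim1$. Since taking the harmonic part is bounded on $H^s$, the reverse inequalities follow for $\varepsilon_k=\delta_k^2$.

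If $u\in H^s$, then $\|w\|_{H^s}+\|\mathcal L^\sigma p\|\lesssim\|u\|_{H^s}$. The operators $P$ and $S$ are contractions that commute with, or intertwine, $\mathcal L$. Also $P\to I$ strongly, and $\|(I-P)p\|\lesssim L^{-\sigma}\|\mathcal L^\sigma p\|$ by (7). The remaining assertions follow from (6). ∎

## 9. Error estimates in polygons

Let $\alpha'$ be the minimum of $1$ and the numbers $\omega/\pi$ at vertices of type 1. Let $(u_{\varepsilon,h},\lambda_{\varepsilon,h})$ be the conforming piecewise affine Galerkin solution of (1) on a shape-regular mesh of size $h$ fitted to $\Gamma_0,\Gamma_1$.

**Corollary 10.** *In case (P), for compatible data:*

1. $\sup\|u_\varepsilon-u\|_{L^2}/\|u\|_{H^1}\asymp L^{-\alpha'}$ *as $\varepsilon\to0$.*
2. $\|u_\varepsilon-u\|_{H^1}\le C_\theta L^{-\theta\alpha'}\|u\|_{H^{1+\theta}}$ *for $0\le\theta<1/2$.*
3. $\|u_{\varepsilon,h}-u_\varepsilon\|_{H^1}\lesssim h^{s-1}\varepsilon^{-s/2}\|u\|_\Delta$. *Without mixed vertices, $\varepsilon^{-s/2}$ can be replaced by $\varepsilon^{-1/2}L^{\sigma\kappa}$.*

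The factor corresponding to part 3 in [6, §6] is $h^{s-1}\varepsilon^{-1}$.

*Proof.* By (6), $u-u_\varepsilon=\varepsilon w/(1+\varepsilon)+(I-P)p$. Let $J:\mathcal H_0\to L^2$ be the inclusion. The estimates for $Rg$ with $\sigma=0$ give, by symmetry, $\|(I-P)J^*\|\asymp L^{-\alpha'}$. Taking adjoints proves part 1, since the solutions for compatible data are dense in $V_0$.

Harmonic functions satisfy $\|d\nabla v\|_{L^2}\lesssim\|v\|_{L^2}$. With Hölder's inequality, this gives $\|d^\theta\nabla(I-P)e\|_{L^2}\lesssim L^{-\theta\alpha'}\|e\|$ for $e\in\mathcal H_0$. For $e=(I-P)p$, Hardy's inequality yields
$$\|e\|^2=(u,(I-P)e)\le C_\theta L^{-\theta\alpha'}\|u\|_{H^{1+\theta}}\|e\|,$$
which proves part 2.

For any discrete pair $(v_h,\mu_h)$, Galerkin orthogonality gives, as in [6, §6],
$$\delta\|u_\varepsilon-u_{\varepsilon,h}\|+\|\lambda_\varepsilon-\lambda_{\varepsilon,h}\|\lesssim\|u_\varepsilon-v_h\|+\delta^{-1}\|\lambda_\varepsilon-\mu_h\|.$$
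Standard interpolation bounds the right side by $Ch^\sigma(\mathcal U^c+\delta^{-1}\Lambda^c)\|u\|_\Delta$. Theorem 1 gives part 3. ∎
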